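# The exact matching distance in time $n^{2+\omega+\varepsilon}$, and in any number of parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the matching distance of two 2-parameter persistence modules with $n$ generators and relations exactly, in expected time $O(n^{2+\omega+\varepsilon})\subseteq O(n^{4.25+\varepsilon})$. The best previous bound was $O(n^5\log^3 n)$. For each fixed number $d\ge3$ of parameters we obtain expected time $O(n^{4d-4+\varepsilon})$. We also show that a superlevel set of the function being maximized can have $\Omega(n^{4d-4})$ components, and that the decision problem is NP-complete when $d$ is part of the input.

## 1. Introduction

Fix a finite field $\mathbb K$. The input consists of presentations of two $d$-parameter persistence modules $M,N$ over $\mathbb K$, with $n$ generators and relations in total. Arithmetic operations and comparisons on grades have unit cost; Remark 9 treats bit complexity.

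### Previous results

The matching distance $d_{\rm match}$ was introduced by Cerri et al. [7]. For $d=2$, Kerber, Lesnick and Oudot [13] computed it exactly in time $O(n^{11})$, or $O(n^{8+\omega})$ with fast matrix multiplication.

The best known bounds are due to Bjerkevik and Kerber [4]. They decide whether $d_{\rm match}\le\lambda$ deterministically in time $O(n^5\log n)$. They compute $d_{\rm match}$ in expected time $O(n^5\log^3n)$ and space $O(n^2)$, or deterministically in time $O(n^6\log n)$.

For $d\ge3$, an extension of the exact algorithm was conjectured in [13]; see also [5, §6.2.1]. I know of no earlier exact algorithm for this case, and of no earlier hardness result for the matching distance.

### New results

Let $\omega$ be the exponent of matrix multiplication over $\mathbb K$. The bound $\omega\le9/4$ was proved over $\mathbb C$ in [19] and over every field in [3]. We use it only to state a numerical exponent. Any bound $\omega<3$ already gives a polynomial improvement over [4].

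**Theorem 1.** Fix $d\ge2$ and $\varepsilon>0$. There is a randomized algorithm that always returns the exact value of $d_{\rm match}(M,N)$, uses $O(n^2)$ space, and has expected running time
$$O(n^{2+\omega+\varepsilon})\quad\text{if }d=2,\qquad\qquad O(n^{4d-4+\varepsilon})\quad\text{if }d\ge3 .$$
For $d=2$ there is also a deterministic algorithm with running time $O(n^5\log^3n)$.

**Theorem 2.** The following hold even when both presentation matrices are identity matrices and all grades are polynomially bounded integers.

1. For each fixed $d\ge2$, the set of slices with weighted bottleneck distance greater than $\lambda$ can have $\Omega(n^{4d-4})$ connected components.
2. If $d$ is part of the input, deciding whether $d_{\rm match}>\lambda$ is NP-complete. It is also W[1]-hard with parameter $d$.

Our algorithm, like that of [4], subdivides the space of slices into connected cells on which the answer to the decision problem is constant. By Theorem 2(1), the exponent $4d-4$ cannot be improved by any method that constructs such a subdivision in full. For $d=2$, a gap of $\omega-2$ remains in the exponent. This is not a lower bound for arbitrary algorithms.

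### Method and credit

The algorithm of [4] visits $O(n^4)$ cells and spends near-linear time in each, updating the barcodes and a matching. We instead subdivide recursively, using cuttings [10, 12]. The main new step is to show that, inside a simplex crossed by $k$ hyperplanes, *both* the persistence computation and the matching problem compress to matrices of order $O(k)$.

The threshold arrangement and its lifting come from [4], which builds on [13, 14]. Testing for matchings with random determinants is due to Lovász [15]. Updating parts of an inverse matrix for this purpose follows Sankowski [20] and Harvey [11]. The reduction in Section 5 encodes two discrete choices in each real parameter, as was done for the Fréchet distance under translation in [6].

## 2. Preliminaries

### Slices

A presentation is a matrix $P$ over $\mathbb K$ whose rows (generators) and columns (relations) carry grades $p(\cdot)\in\mathbb R^d$, such that $P_{gr}\neq0$ implies $p(g)\le p(r)$. The module at $x\in\mathbb R^d$ is the span of the generators of grade at most $x$, modulo the relations of grade at most $x$.

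We call the rows and columns of $P^M$ and $P^N$ *elements*. They form four *families*: the rows of $P^M$, the columns of $P^M$, the rows of $P^N$, and the columns of $P^N$.

A *slice* is a line whose direction has positive coordinates. Parametrize it as
$$\gamma_z(\tau)=\big((\tau-t_i)/s_i\big)_{i=1}^d,\qquad z=(s,t),\quad s_i>0,\quad \max_i s_i=1 .$$
Then $p\le\gamma_z(\tau)$ if and only if $f_z(p)\le\tau$, where
$$f_z(p)=\max_i\,(s_ip_i+t_i).$$
So $M\circ\gamma_z$ is presented by $P^M$ with the grades $f_z(e):=f_z(p(e))$. Define
$$F(z)=d_B(M\circ\gamma_z,\,N\circ\gamma_z),\qquad d_{\rm match}(M,N)=\sup_zF(z),$$
where $d_B$ is the bottleneck distance. The normalization $\max s_i=1$ absorbs the usual weight. For $d=2$ this is the definition in [13].

The presentations with grades $f_z(e)$ also define $F(z)$ when some $s_i$ vanish. The number of infinite bars is always $\dim\operatorname{coker}P$. If this number differs for $M$ and $N$, we return $\infty$. Otherwise $F$ is finite.

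The function $F$ is also continuous. Indeed, moving all grades by at most $\eta$ gives an $\eta$-interleaved module, so the barcode moves by at most $\eta$ by algebraic stability [8].

Translate the grades into $[0,C]^d$ with $C>0$. For $c\in\{1,\dots,d\}$ let
$$B_c=\{(s,t): s_c=1,\ t_c=0,\ 0\le s_i\le1,\ |t_i|\le C\}.$$
This is a box of dimension $D:=2d-2$. We claim that
$$d_{\rm match}(M,N)=\max_c\ \max_{B_c}F .$$
Adding a constant to all $t_i$ does not change $F$, so we may first arrange $\max t_i=0$. Then $f_z\ge0$ on all grades, and raising any $t_i<-C$ to $-C$ changes no value $f_z(e)$. Subtracting $t_c$ from all $t_i$, for an index $c$ with $s_c=1$, now gives a point of $B_c$. Conversely, slices are dense in $B_c$ and $F$ is continuous. This proves the claim.

In Sections 3 and 4 we fix one box $B=B_c\subset\mathbb R^D$.

### Bars

Fix a real $w>\omega$. Let $Q$ be any matrix with totally ordered rows and columns. It has a factorization
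$$Q=U\Pi V,$$
where $U,V$ are invertible and upper triangular, and $\Pi$ is a 0/1 matrix with at most one 1 in each row and column. If $Q$ has $O(k)$ rows and columns, such a factorization can be computed in time $O(k^w)$. This is Malaschonok's LEU decomposition [16, Theorem 2], applied after reversing the rows and padding with zeros.

The *bars* of $Q$ are the pairs $(g,r)$ with $\Pi_{gr}=1$, together with the pairs $(g,\infty)$ for the zero rows $g$ of $\Pi$. Triangularity of $U$ and $V$ gives the following rank formula.

**(R)** If $X$ is a final segment of the rows and $Y$ is an initial segment of the columns, then the number of bars in $X\times Y$ is $\operatorname{rank}Q[X,Y]$.

In particular, the bars do not depend on the factorization.

Order each family by $f_z$, breaking ties by a fixed numbering, and call this order $\prec_z$. The *bars at $z$* are the bars for this order. For $Q=P^M$, the matrices $U$ and $V$ are graded changes of basis. Hence the barcode of the slice module consists of the intervals $[f_z(g),f_z(r))$, where $f_z(\infty)=\infty$. We keep intervals of length zero, since they do not affect $d_B$. The two modules then always have $m$ bars in total, where $m\le n$ is the number of generators.

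### Matchings

Fix $\lambda\ge0$. Call an ordered pair $(a,b)$ of bars at $z$ *allowed* in either of two cases:

- $a=b$, and this bar has length at most $2\lambda$;
- $a$ and $b$ belong to different modules, and their births and their deaths each differ by at most $\lambda$, with $\infty-\infty=0$.

**Lemma 3.** $F(z)\le\lambda$ if and only if there is a permutation $\pi$ of the $m$ bars such that every pair $(a,\pi(a))$ is allowed.

*Proof.* A matching of cost at most $\lambda$ gives such a permutation: swap matched bars and fix the rest. Conversely, each nontrivial cycle of $\pi$ alternates between the two modules. Taking every second edge of each such cycle gives a matching of cost at most $\lambda$. ∎

### Hyperplanes

For distinct elements $e,e'$, indices $i,j$, and $\kappa\in\{0,1,2\}$, consider the function
$$s_ip_i(e)+t_i-s_jp_j(e')-t_j-\kappa\lambda. \tag{1}$$
It is affine in $(z,\lambda)$, and we give it the *label* $\{e,e'\}$. There are at most $H:=3d^2n^2$ such functions.

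The sign of $\max_i a_i-\max_j b_j$ is determined by the signs of all differences $a_i-b_j$. So the signs of the functions labelled $\{e,e'\}$ determine the sign of $f_z(e)-f_z(e')-\kappa\lambda$. Consequently, the signs of all the functions (1) determine the orders, the bars and the allowed pairs, and hence whether $F(z)\le\lambda$.

## 3. The decision algorithm

Fix $\lambda\ge0$. We decide whether $F\le\lambda$ on all of $B$.

Each function (1) that is nonconstant in $z$ defines a labelled hyperplane in $\mathbb R^D$. We count these hyperplanes with multiplicity and make no general position assumption.

### 3.1 Structure inside a simplex

Let $\Delta\subset B$ be an open $D$-simplex. Write $z_\Delta$ for its barycenter and $k_\Delta$ for the number of hyperplanes that meet it.

An element is *active* if it occurs in the label of one of these hyperplanes. There are at most $2k_\Delta$ active elements. If $e$ or $e'$ is inactive, the signs of $f_z(e)-f_z(e')-\kappa\lambda$ are constant on $\Delta$.

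A bar at $z_\Delta$ is *live* if it has an active endpoint, and *frozen* otherwise.

Join two elements of the same family if their relative order under $\prec_z$ is not constant on $\Delta$. The connected components of this graph are the *blocks*. Inactive elements are singleton blocks, and we treat $\{\infty\}$ as one more block. Testing one pair is a problem of constant size, so the blocks of the active elements can be found in time $O(k_\Delta^2)$.

**Lemma 4.**

1. For all $z\in\Delta$, the blocks of a family are intervals of $\prec_z$, and their order does not depend on $z$.
2. Let $X$ be a block of elements and let $e$ be any inactive element. Whether $|f_z(x)-f_z(e)|\le\lambda$ holds depends neither on $x\in X$ nor on $z\in\Delta$.
3. For blocks $X,Y$, the number of bars at $z$ lying in $X\times Y$ does not depend on $z\in\Delta$.

*Proof.* (1) Let $y\notin X$ belong to the family of the block $X$. Its order relative to each member of $X$ is constant. It cannot lie between two joined members, since that would fix their relative order. By connectivity, $y$ lies on the same side of all of $X$. Applying this to each of two blocks proves the claim.

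(2) For fixed $x$, the condition is independent of $z$, because $e$ is inactive. If $x$ and $x'$ are joined, then $f_z(x)=f_z(x')$ at some $z\in\Delta$, by continuity and convexity. So the condition has the same truth value for $x$ and $x'$. Connectivity finishes the proof.

(3) By part 1 and (R), the number of bars in the product of a final union of row blocks and an initial union of column blocks is the rank of a fixed submatrix. Inclusion–exclusion gives the claim for $Y\ne\{\infty\}$. The remaining case follows because exactly $|X|$ bars are born in $X$. ∎

The next lemma compresses the persistence computation. Its matrices need not be graded presentations; only their bars matter.

**Lemma 5.** Let $Q$ be a matrix indexed by $O(k)$ of the generators and relations of one module, including all those that are active in $\Delta$. Let $\Phi$ be the set of bars of $Q$ at $z_\Delta$ that have no active endpoint. In time $O(k^w)$ we can compute a matrix $Q'$ such that
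$$\operatorname{bars}(Q,z)=\operatorname{bars}(Q',z)\sqcup\Phi\qquad\text{for every }z\in\Delta .$$
The matrix $Q'$ is indexed by the active elements of that module and their partners in the bars at $z_\Delta$.

*Proof.* Factor $Q=U\Pi V$ for the order at $z_\Delta$. Let $U_0$ and $V_0$ be the block diagonal parts of $U$ and $V$, which are invertible. Put $\widetilde Q=U_0\Pi V_0$. Then
$$Q=(UU_0^{-1})\,\widetilde Q\,(V_0^{-1}V).$$
Both outer factors are block upper triangular with identity diagonal blocks. By Lemma 4(1), they are upper triangular for $\prec_z$ for *every* $z\in\Delta$. Hence $Q$ and $\widetilde Q$ have the same bars throughout $\Delta$.

Inactive elements are singleton blocks. Therefore, for a finite bar $(g,r)\in\Phi$, the entry $\widetilde Q_{gr}$ is the unique nonzero entry in its row and in its column. Likewise, an inactive zero row or column of $\Pi$ is zero in $\widetilde Q$. Delete all these rows and columns, and call the result $Q'$.

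Then $\widetilde Q$ is the direct sum of $Q'$, some nonzero $1\times1$ matrices, and some zero rows and columns. However the summands are interleaved, their triangular factorizations combine into a triangular factorization of the sum. The claim follows. ∎

### 3.2 States

Let $\mathbb F$ be an extension of $\mathbb K$ of degree $O(\log n)$, with size specified below. Constructing $\mathbb F$ and computing in it cost polylogarithmic factors, which we absorb into $n^\varepsilon$. Matrix multiplication algorithms over $\mathbb K$ remain valid over $\mathbb F$.

Choose independent uniform values $\xi_{ab}\in\mathbb F$ for $1\le a,b\le m$. A *naming* for $\Delta$ is a bijection between $\{1,\dots,m\}$ and the bars at $z_\Delta$. It defines an $m\times m$ matrix $K$ by
$$K_{ab}=\begin{cases}\xi_{ab}&\text{if the pair of bars named }(a,b)\text{ is allowed at }z_\Delta,\\0&\text{otherwise.}\end{cases}$$
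By Lemma 3, $\det K$ is a nonzero polynomial in the $\xi_{ab}$ exactly when $F(z_\Delta)\le\lambda$.

A *state* for $\Delta$ refers to a naming for which $K$ is invertible. It stores only the following data:

- the live bars with their names, which form a set $L$;
- matrices $Q^M,Q^N$, indexed by the active elements and their partners, such that for every $z\in\Delta$ the bars of $P^M,P^N$ are the bars of $Q^M,Q^N$ together with the frozen bars;
- the matrix $A=K^{-1}[L,L]$.

A state occupies $O(1+k_\Delta^2)$ space. Starting from the input and any naming, Lemma 5 lets us either build a state or find that $K$ is singular, in time $O(n^w)$.

**Lemma 6.** Suppose we are given a state for $\Delta$, an open simplex $\Delta'\subset\Delta$, and the lists of hyperplanes meeting each. In time $O(1+k_\Delta^w)$ we can pass to a naming for $\Delta'$, and either build its state or find that its matrix $K'$ is singular. The choice of naming does not use $\xi$.

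*Proof.* Compute the bars of $Q^M,Q^N$ at $z_{\Delta'}$. By Lemma 4(3), there is a bijection from the old live bars to these bars that preserves the $\Delta$-blocks of both endpoints. Transfer the names in $L$ along such a bijection. The bars frozen in $\Delta$ keep their names.

We claim that $K'-K$ is supported on $L\times L$. Let $b\notin L$. The finite endpoints of this bar are inactive, so whether its length is at most $2\lambda$ does not change. For any other name $a$, the module, the birth block and the death block are unchanged. By Lemma 4(2), whether $(a,b)$ and $(b,a)$ are allowed is unchanged too. This proves the claim.

Thus $K'=K+ZEZ^{\mathsf T}$, where $Z$ is the $m\times|L|$ coordinate inclusion. The matrix $E$ can be computed in time $O(|L|^2)$. Since $A=Z^{\mathsf T}K^{-1}Z$, we have
$$\det K'=\det K\cdot\det(I+AE).$$
Suppose this is nonzero, and put $A^*=K'^{-1}[L,L]$. The identity $K^{-1}-K'^{-1}=K^{-1}ZEZ^{\mathsf T}K'^{-1}$ gives $A-A^*=AEA^*$, so
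$$A^*=(I+AE)^{-1}A .$$

Every element active in $\Delta'$ is active in $\Delta$. So the new set $L'$ of live names is contained in $L$, and we store $A^*[L',L']$. Finally, apply Lemma 5 to $Q^M$ and $Q^N$ with the simplex $\Delta'$. All the matrices we compute with have order $O(k_\Delta)$. ∎

### 3.3 The recursion

We use the standard construction of cuttings by random sampling [10, 12].

**Cutting lemma.** Fix $D$ and $r\ge2$. Suppose an open $D$-simplex is met by a multiset of $k$ hyperplanes. In expected time $O(k)$ we can subdivide it, up to boundaries, into at most $C_D(r\log r)^D$ open simplices, each met by at most $k/r$ of the hyperplanes, and list the hyperplanes meeting each. The constant $C_D$ does not depend on $r$.

The construction samples $O(r\log r)$ hyperplanes and triangulates their arrangement inside the simplex without adding vertices. By the $\varepsilon$-net theorem this succeeds with constant probability. The result is checked, and the construction is repeated on failure.

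Fix a small $\delta>0$ and a constant $r$ with $C_D(r\log r)^D\le r^{D+\delta}$. Triangulate $B$ into $O(1)$ simplices, and recursively cut every simplex with $k_\Delta>0$. At depth $j$ there are $O(r^{(D+\delta)j})$ simplices, each with $k_\Delta\le H/r^j$. So there are $O(H^{D+\delta})$ simplices in total. Choose $|\mathbb F|$ to be at least $2n$ times this bound.

Traverse the recursion depth first. Call a simplex *small* if $k_\Delta\le n$. At each topmost small simplex, build a state from the input. At all its descendants, use Lemma 6. There are two possible outcomes.

- **No singular matrix occurs.** Answer that $F\le\lambda$ on $B$.
- **A singular matrix occurs at some $\Delta$.** Stop and test $F(z_\Delta)\le\lambda$ directly, by matrix reduction and bipartite matching, in time $O(n^3)$. If $F(z_\Delta)>\lambda$, answer no. Otherwise restart with fresh randomness.

**Correctness.** A negative answer has been verified directly. In the case of a positive answer, $F(z_\Delta)\le\lambda$ at every leaf $\Delta$, because leaves are small. All functions (1) have constant sign on a leaf, so $F\le\lambda$ on the whole leaf. The leaves are dense in $B$, and $F$ is continuous.

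**Restarts.** Condition on the complete recursion tree. The namings do not depend on $\xi$. If $F(z_\Delta)\le\lambda$, the Schwartz–Zippel lemma shows that the matrix at $\Delta$ is singular with probability at most $m/|\mathbb F|$. By the union bound, a run ends in a restart with probability at most $1/2$.

**Time.** Cutting a simplex met by $k\ge1$ hyperplanes, and building the states of its small children, takes expected time $O(k+\min(k,n)^w)$. Put $k_j=H/r^j$. Cuts occur only at the $O(\log n)$ depths with $k_j\ge1$, and depth $j$ costs
$$O\!\left(H^{D+\delta}\cdot\frac{k_j+\min(k_j,n)^w}{k_j^{\,D}}\right).$$
If $D=2$, the fraction is $O(n^{w-2})$, because $\min(k,n)^w\le k^2n^{w-2}$. If $D\ge4$, the fraction is $O(1)$, even with $w=3$.

**Space.** Along the current recursion path, $k_\Delta$ decreases geometrically. So the hyperplane lists and the states occupy $O(n^2)$ space in total, as do the input and $\xi$.

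Taking $\delta$ and $w-\omega$ small enough, we obtain the following.

**Proposition 7.** Whether $\max_BF\le\lambda$ can be decided without error within the expected time and space bounds of Theorem 1.

## 4. From decision to the exact value

Let $\lambda^*=\max_BF$. We first test whether $\lambda^*=0$, so assume $\lambda^*>0$.

Consider the arrangement $\mathcal A$ in $(z,\lambda)$-space $\mathbb R^{D+1}$ formed by the zero sets of the nonconstant functions (1) and the facet hyperplanes of $B\times[0,\infty)$. It has $O(H)$ hyperplanes. We call $\lambda$ the *height*.

**Lemma 8.** Some vertex of $\mathcal A$ has the form $(z^*,\lambda^*)$, with $z^*\in B$ and $F(z^*)=\lambda^*$.

*Proof.* The set $\{(z,\lambda):z\in B,\ 0\le\lambda<F(z)\}$ is nonempty and bounded. By Section 2 it is a union of relatively open faces of $\mathcal A$. Its closure is therefore a finite union of polytopes whose vertices are vertices of $\mathcal A$. The maximum height on the closure is $\lambda^*$, and it is attained at such a vertex $(z^*,\lambda^*)$. By continuity, $F(z^*)\ge\lambda^*$. ∎

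In particular, for every $d$, a finite matching distance is rational whenever the grades are rational.

**Candidates.** Consider all choices of $D-1$ hyperplanes of $\mathcal A$ that meet in a 2-flat on which the height is nonconstant. There are $O(H^{D-1})$ choices. Give each such flat affine coordinates $(x,\lambda)$. The other hyperplanes cut out $O(H)$ lines in it.

The *candidates* of the flat are the heights of its horizontal lines, and the heights at which two nonparallel, nonhorizontal lines cross. We count candidates with multiplicity.

The value $\lambda^*$ is a candidate. To see this, take $D+1$ independent hyperplanes through the vertex of Lemma 8, and express the vertical unit vector in the basis formed by their normals. Omit two hyperplanes, at least one of which has a nonzero coefficient. The others meet in a 2-flat of nonconstant height. The two omitted hyperplanes cut this flat in lines that cross at the vertex.

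**Randomized search.** Maintain an interval with $a<\lambda^*\le b$, starting from $a=0$ and $b=\infty$. While $(a,b)$ contains a candidate, choose one uniformly at random, apply Proposition 7 to it, and update $a$ or $b$. When no candidate remains, $\lambda^*=b$.

With constant probability, a round removes at least a quarter of the remaining candidates. So the expected number of rounds is $O(\log n)$.

To choose a candidate, we count inversions, as in randomized slope selection [17]. In one flat, order the nonhorizontal lines by their $x$-coordinate just above height $a$, and again just below height $b$. For $b=\infty$, use their eventual order. Break ties between identical lines by index.

The crossings with height in $(a,b)$ are exactly the inversions between these two orders. Merge sort counts them, or returns the inversion with a given index, in time $O(H\log H)$. Horizontal lines are handled directly.

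One pass through the flats counts all candidates in $(a,b)$, and a second pass retrieves one with a uniformly random index. This takes time $O(H^D\log H)=O(n^{4d-4}\log n)$ and space $O(H)$ per round. Repeating the search for all $d$ boxes proves the randomized bounds of Theorem 1.

**Deterministic search for $d=2$.** We use parametric search [18] with the deterministic $O(n^5\log n)$ decision algorithm of [4]. After excluding the value $0$, maintain $a<d_{\rm match}\le b$, and consider the $O(H)$ flats of both boxes together. First remove the heights of all horizontal lines from $(a,b)$ by binary search.

Next, sort the nonhorizontal lines of all flats simultaneously, using a sorting network of depth $O(\log H)$ [2]. One layer contains $O(H^2)$ comparisons, each with at most one crossing height. Sort these heights and use $O(\log n)$ decisions to shrink $(a,b)$ until it contains none of them. Every comparison in the layer then has a constant outcome on $(a,b)$.

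After the last layer, the order of the lines in each flat is constant on $(a,b)$. So this interval contains no candidate, and $d_{\rm match}=b$. The $O(\log^2n)$ decisions dominate the running time. This completes the proof of Theorem 1. ∎

**Remark 9 (bit complexity).** Suppose the grades are rationals of at most $\beta$ bits. Then hyperplanes and candidates have $O(\beta)$ bits. Each vertex of a child simplex is an intersection of $D$ hyperplanes, each an input hyperplane or a facet hyperplane of the parent. So bit lengths grow by at most a factor $c_d$ per level, where $c_d$ is independent of $r$. They are therefore $O(\beta H^{\log_rc_d})$, and the exponent tends to $0$ as $r$ grows. The randomized time bounds thus also hold for bit complexity, up to a factor $\beta^{O(1)}$.

## 5. Proof of Theorem 2

Let $R\ge2$. Take $D=2d-2$ variables $y_{i,\sigma}\in\{0,\dots,R-1\}^2$, indexed by $1\le i<d$ and $\sigma\in\{0,1\}$. A *test* is a condition of the form $y_{i,\sigma}\in I\times J$.

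Let $\varphi$ be a formula built from tests with binary AND and OR gates. For each variable, conjoin to $\varphi$ the always true test on that variable, which we call its *guard*. Let $S$ be the resulting number of leaves.

**Proposition 10.** In time polynomial in $S$ and $R$, we can construct an integer $W$ and $d$-parameter modules $M,N$ with the following properties.

- The presentation matrices are identity matrices, $n=O(SR)$, and the grades are integers of size $O(S^2R^4)$.
- There is a locally constant surjection from the set of slices with $F>W$ onto the set of satisfying assignments of $\varphi$.

### 5.1 Gadgets

Put $T=4R^2$. Encode a pair $(a,b)$ by the integer $u(a,b)=4(Rb-a)$. This encoding is injective, and $|u|<T$. For an assignment $y$, write $u_{i,\sigma}=u(y_{i,\sigma})$ and $u_{d,\sigma}=0$. Write $\mathbf 1=(1,\dots,1)$.

An *item* consists of a sign $\pm1$ and two points $p^0,p^1\in\mathbb Z^d$. A *gadget of width $V$* is a multiset of items with total sign zero and all coordinates in $[0,V]$. *Shifting* by $(o_0,o_1)$ adds $o_\sigma\mathbf 1$ to every $p^\sigma$.

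Let $g=(g^0,g^1)$ be a pair of order-preserving maps $\mathbb R^d\to\mathbb R$. Draw each item at the point $(g^0(p^0),g^1(p^1))$. Define $\operatorname{val}_g\ge0$ as the largest total sign of the items in a down-set of $\mathbb R^2$. Hall's theorem gives:

**(H)** $\operatorname{val}_g=0$ if and only if the positive and negative items can be matched bijectively so that each negative item is drawn coordinatewise below or equal to its partner.

We use two kinds of maps, one for a slice $z$ and one for an assignment $y$:
$$g_z^\sigma(p)=f_z(p+\sigma\Lambda\mathbf 1),\qquad g_y^\sigma(p)=\max_i\,(p_i+u_{i,\sigma}).$$
The large integer $\Lambda$ is fixed below. We write $\operatorname{val}_z$ and $\operatorname{val}_y$ for the corresponding values. Since $g_y^\sigma(p+o\mathbf 1)=g_y^\sigma(p)+o$, the value $\operatorname{val}_y$ is invariant under shifts.

For gadgets $X,Y$ of widths $V,V'$, define three operations.

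- $\operatorname{Ser}(X,Y)$ consists of $X$, and of $Y$ shifted by $(V+1,V+1)$.
- $\operatorname{Par}(X,Y)$ consists of $X$ shifted by $(0,V'+1)$, and of $Y$ shifted by $(V+1,0)$.
- $\operatorname{Dec}(X)$ consists of $X$ shifted by $(1,1)$, a negative item with $p^0=p^1=0$, and a positive item with $p^0=p^1=(V+2)\mathbf 1$.

The first two have width $V+V'+1$, and the third has width $V+2$.

**Lemma 11.** For every $g$, with $X$ and $Y$ on the right-hand sides denoting the shifted copies,
$$\begin{aligned}
\operatorname{val}_g\operatorname{Ser}(X,Y)&\le\max(\operatorname{val}_gX,\operatorname{val}_gY),\\
\operatorname{val}_g\operatorname{Par}(X,Y)&\le\operatorname{val}_gX+\operatorname{val}_gY,\\
\operatorname{val}_g\operatorname{Dec}(X)&\le\max(0,\operatorname{val}_gX-1).
\end{aligned}$$
For $g=g_y$, all three are equalities.

*Proof.* In Ser, a down-set containing an item of $Y$ contains all of $X$, which has total sign zero. The bound for Par is immediate. In Dec, a down-set containing any item contains the new negative item, and a down-set containing the new positive item contains everything.

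The map $g_y^\sigma$ sends $[0,V]^d$ into $g_y^\sigma(0)+[0,V]$. So under $g_y$, the parts of Ser and of Dec are strictly ordered in both coordinates, and the two parts of Par are incomparable. The down-sets generated by optimal sets of items in the parts, or the empty down-set, then attain the bounds. ∎

**Leaves.** Consider a test $y_{i,\sigma}\in I\times J$. Put $\alpha_a=T+4a$ and $\beta_b=T+4Rb$, so that $\beta_b-\alpha_a=u(a,b)$. The *leaf gadget* of this test has width $2T$. All its items have $p^{1-\sigma}=0$. With $e_i$ the $i$-th unit vector, their points $p^\sigma$ are as follows:

- for each $a\in I$, a positive item at $\alpha_ae_i$ and a negative item at $(\alpha_a+1)e_i$;
- for each $b\in J$, a positive item at $\beta_be_d$ and a negative item at $(\beta_b+1)e_d$.

For $x\in\mathbb R^d$, the total sign of the items with $p^\sigma\le x$ is zero unless $x\ge0$. For $x\ge0$ it is the sum of two indicators,
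$$\Big[x_i\in\bigcup_{a\in I}[\alpha_a,\alpha_a+1)\Big]+\Big[x_d\in\bigcup_{b\in J}[\beta_b,\beta_b+1)\Big]. \tag{2}$$

Suppose $y_{i,\sigma}=(a,b)\in I\times J$. The condition $g_y^\sigma(p)\le\beta_b$ is equivalent to $p\le x$, where $x_j=\beta_b-u_{j,\sigma}\ge0$. Here $x_i=\alpha_a$ and $x_d=\beta_b$. So the leaf gadget has $\operatorname{val}_y\ge2$ whenever $y$ passes the test.

**The formula.** Represent a test by Dec of its leaf gadget, an OR gate by Ser, and an AND gate by $\operatorname{Dec}\circ\operatorname{Par}$. The resulting gadget $G$ has $O(SR)$ items and a width $W$ with $2T\le W=O(SR^2)$. By Lemma 11 and induction,
$$y\text{ satisfies }\varphi\ \Longrightarrow\ \operatorname{val}_yG\ge1. \tag{3}$$

**The modules.** Put $\Lambda=100W^2$.

- For each positive item, give $M$ a generator at $p^0$, killed by a relation at $p^1+\Lambda\mathbf 1$.
- For each negative item, give $N$ a generator at $p^0+W\mathbf 1$, killed by a relation at $p^1+(\Lambda+W)\mathbf 1$.

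### 5.2 A slice with $F>W$ determines a satisfying assignment

Suppose first that $\operatorname{val}_zG=0$, and take the bijection from (H). For a matched pair and $\sigma\in\{0,1\}$, let $q$ and $q'$ be the points $p^\sigma+\sigma\Lambda\mathbf 1$ of the positive and the negative item. Then
$$f_z(q)\le f_z(q'+W\mathbf 1)\le f_z(q')+W\le f_z(q)+W .$$
These inequalities use, in order, the width bound, $s_i\le1$, and (H). So the bijection matches the two barcodes with cost at most $W$. Hence $F(z)>W$ implies $\operatorname{val}_zG\ge1$.

Now consider a leaf gadget in its final position in $G$, where $p^\sigma$ has been shifted by a total of $o\mathbf 1$. All its items share the point $p^{1-\sigma}$. So a down-set selects exactly those items whose unshifted point satisfies
$$p^\sigma\le\gamma_z(\tau)-(o+\sigma\Lambda)\mathbf 1,$$
for some $\tau$. By (2), this leaf gadget has $\operatorname{val}_z\le2$.

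Say that $z$ *hits* the leaf if equality holds. In that case, by (2), the slice contains a point $x$ with
$$x_i,x_d\in\sigma\Lambda+[0,W],\qquad |x_d-x_i-u(a,b)|<1\ \text{ for some }(a,b)\in I\times J. \tag{4}$$
By Lemma 11 and induction, the gadget of each subformula has $\operatorname{val}_z\le1$. Equality requires the subformula to be true when exactly the hit leaves are set to true.

Let $F(z)>W$. Then the hit leaves make $\varphi$ true, and in particular all guards are hit. By (4), for each $i<d$, the projection of the slice to the $(x_i,x_d)$-plane meets both $[0,W]^2$ and $[\Lambda,\Lambda+W]^2$. Its slope therefore differs from $1$ by at most $2W/(\Lambda-W)\le1/W$.

Let $\theta_{i,\sigma}$ be the value of $x_d-x_i$ at the point of the slice with $x_i=\sigma\Lambda$. By (4) and the slope bound, every hit leaf on the variable $y_{i,\sigma}$ accepts a pair $(a,b)$ with
$$|\theta_{i,\sigma}-u(a,b)|<2 .$$
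Distinct codes differ by at least $4$, so this pair is the same for all hit leaves on that variable. Such a pair exists because the guard is hit. Assign it to $y_{i,\sigma}$.

The resulting assignment passes every hit test, so it satisfies $\varphi$ by monotonicity. It is locally constant in the slice, because each $\theta_{i,\sigma}$ is continuous.

### 5.3 Every satisfying assignment occurs

Let $y$ satisfy $\varphi$. For $1\le i\le d$, define
$$\delta_i=\frac{u_{i,1}-u_{i,0}}{\Lambda},\qquad \mu=\max_j(1+\delta_j),\qquad s_i=\frac{1+\delta_i}{\mu},\qquad t_i=\frac{u_{i,0}}{\mu}.$$
Then $|\delta_i|\le1/(100W)$ and $1\le\mu\le1+1/(100W)$. On the slice $z=(s,t)$ we have $x_d=(1+\delta_i)x_i+u_{i,0}$, so $\theta_{i,\sigma}=u_{i,\sigma}$. It remains to show that $F(z)>W$.

Expanding the definition of $f_z$ gives
$$\big|\mu f_z(p+\sigma\Lambda\mathbf 1)-\sigma\Lambda-g_y^\sigma(p)\big|\le\tfrac1{50}\qquad\text{for }p\in[0,2W]^d. \tag{5}$$
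Suppose $F(z)\le W$, and scale both barcodes by $\mu$. They then have a matching of cost at most $W+\frac1{100}$. The maps $g_y^\sigma$ send $[0,2W]^d$ into $[0,3W]$. So by (5), every scaled bar has length at least $\Lambda-3W-1>2W+1$, and every bar must be matched.

Let $p$ and $p'$ be the points $p^\sigma$ of a matched positive and negative item. By (5),
$$g_y^\sigma(p')+W-g_y^\sigma(p)\le W+\tfrac1{100}+\tfrac2{50}.$$
Both values of $g_y^\sigma$ are integers, so $g_y^\sigma(p')\le g_y^\sigma(p)$. This holds for both values of $\sigma$, so (H) gives $\operatorname{val}_yG=0$. That contradicts (3), and Proposition 10 is proved. ∎

### 5.4 Consequences

**Components.** Let $\varphi$ consist of the guards alone. For fixed $d$ we have $n=O(R)$, and all $R^{4d-4}$ assignments are satisfying. A locally constant map is constant on connected components, so Theorem 2(1) follows.

**NP-completeness.** Take $R=2$. Each variable then holds two bits, and every Boolean literal is a test. So Proposition 10 is a polynomial reduction from SAT.

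For membership in NP with rational input, guess a box $B_c$ and the point $z^*$ of Lemma 8. This point solves a linear system of polynomial size, so it has polynomial bit length. The inequality $F(z^*)>\lambda$ can be checked in polynomial time.

**W[1]-hardness.** Given a graph on $R$ vertices and an integer $k$, take $d=\lceil k/2\rceil+1$. Let $a_1,\dots,a_k$ be the first components of $k$ distinct variables. The formula
$$\bigwedge_{j<j'}\ \bigvee_{(v,v')\text{ adjacent}}\big([a_j=v]\wedge[a_{j'}=v']\big)$$
has polynomial size, and it is satisfiable exactly when the graph has a $k$-clique. This completes the proof of Theorem 2. ∎

**Remark.** Fix $d$, and take $R=2^{\lceil v/(4d-4)\rceil}$ in Proposition 10. An $O(n^{4d-4-\varepsilon})$-time algorithm for the matching distance would then decide satisfiability of size-$S$ De Morgan formulas on $v$ variables in time $2^{(1-\varepsilon')v}S^{O(1)}$, for some $\varepsilon'>0$. Implications of this kind have been used as conditional lower bounds [1]. Refutations of ETH and SETH were announced in October 2026 (see [9, §1]), so we draw no optimality conclusion from this one.
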